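# Outer Bounds and Closed-Loop Gains for Entanglement-Assisted Joint Communication and Sensing over Bosonic Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low-power transmitter sends a message over a thermal-noise bosonic channel and ranges a reflector from the echo. Entanglement helps both tasks, but only achievable rate/error-exponent regions have been known. For weak reflectors, we prove a converse that covers every open-loop code, with unlimited and possibly non-Gaussian entanglement. Together with an inner bound that enlarges the known regions, it determines the optimal exponent within a factor of two at every rate and brightness. At low brightness $N$ the bounds meet: a fraction $y$ of the quantum illumination exponent leaves the rate $C_{\rm EA}((1-y)N)+o(N)$, where $C_{\rm EA}$ is the entanglement-assisted capacity. We then show that one echo-dependent decision breaks this limit. It attains a fraction $1-O(1/\log(1/N))$ of both the capacity and the exponent simultaneously.

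## 1 Introduction

Entanglement raises the capacity of a noisy optical link [4] and lowers the error probability of a radar in thermal noise [5, 6]. When one signal serves both purposes, the receiver and the radar compete for its entanglement. Erdoğan, Wang, Su and Bloch [1] posed this as a rate/error-exponent problem. They obtained an achievable region by giving each idler of a two-mode squeezed vacuum (TMSV) to one of the two parties. Their region assumed an infinite-dimensional multiple Chernoff bound, which Cheng and Liu [3] have since proved. The same authors later enlarged the region with a coupled three-mode squeezed vacuum (C3MSV) [2].

These results concern particular protocols. They leave open what non-Gaussian probes or entanglement across channel uses could add. The converses that we know for joint communication and sensing of a fixed parameter assume classical inputs [7, 8] or unassisted product inputs [9]. The bound of Nair and Gu [10] allows entangled probes but does not involve communication.

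Our main result is an outer bound on the trade-off for all open-loop codes (Theorem 2). It is expressed through the same parameters as a multimode Gaussian inner bound (Theorem 1), and the two coincide at low brightness (Corollary 1). We also give a closed-loop protocol that exceeds the outer bound and asymptotically removes the low-brightness trade-off (Theorem 3). The outer bound is asymptotic in the reflectivity, and a gap of up to a factor of two remains at general brightness.

Section 2 describes the model, Section 3 states and discusses the results, and Section 4 proves them.

## 2 Notation and System Model

### 2.1 Notation

Logarithms are natural, and
$$g(x)\triangleq(x+1)\log(x+1)-x\log x=1+\int_0^1\log(x+t)\,dt .$$
We write $S$ for entropy, $\mathbb D$ for relative entropy, $Q(\rho,\sigma)\triangleq\operatorname{tr}\sqrt\rho\sqrt\sigma$ and $F(\rho,\sigma)\triangleq\|\sqrt\rho\sqrt\sigma\|_1$. Displacements are $\hat D(\xi)$, the total photon number of $B^n$ is $\hat N_B$, and $\mathbf 1\{\cdot\}$ is a spectral projector. In a given state, for $t\in[0,1]$,
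$$\|Z\|_t^2\triangleq(1-t)\langle Z^\dagger Z\rangle+t\langle ZZ^\dagger\rangle .$$

### 2.2 Joint Communication and Sensing Model with Arbitrary Entanglement

The channels are those of [1]. Bob receives Alice's mode $A$ with transmissivity $\eta\in(0,1)$ and $N_T>0$ added noise photons. We realize this channel as a beamsplitter of transmissivity $\eta/(N_T+1)$ with second output $C$, followed by an amplifier of gain $N_T+1$ with second output $C'$. Then
$$b=\sqrt\eta\,a+\sqrt{N_T+1-\eta}\,u_1+\sqrt{N_T}\,u_2^\dagger ,\tag{1}$$
where $u_1,u_2$ are vacuum ancillas.

Alice observes $m\ge2$ range slots. Under hypothesis $h$, slot $D_h$ is the output of a channel of the same form with parameters $(\kappa,N_{\rm th})$, where $N_{\rm th}>0$. Every other slot is in the thermal state $\rho_{\rm th}$ with $N_{\rm th}$ photons.

An *open-loop code* with $M$ messages assigns to each message $w$ a state on $A^nIV$. Alice keeps $I$, and Bob holds $V$ in advance, so the marginal on $V$ does not depend on $w$. The systems $I$ and $V$ are arbitrary, and Alice's encoder may act on everything that she holds. The mean photon number of $A^n$, averaged over messages, is at most $nN$. We put $\bar N\triangleq\eta N+N_T$.

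Bob decodes with a POVM $\{\Pi_w\}$ on $B^nV$. Alice, who knows $w$, estimates $h$ from the slots and $I$. Let $P_{e,c}$ and $P_{e,d}$ be their maximal error probabilities. A pair $(R,E)$ is achievable if some sequence of codes satisfies
$$\liminf\tfrac1n\log M\ge R,\qquad P_{e,c}\to0,\qquad\liminf-\tfrac1n\log P_{e,d}\ge E .$$
Let $E^*(R)$ be the supremum of the open-loop exponents achievable at rate $R$. In limits $\kappa\to0$, we hold $\eta,N_T,N_{\rm th},N$ fixed.

A *closed-loop code* may also let later inputs depend on measurements of earlier echoes. We then require the photon constraint for every measurement outcome.

## 3 Limits of Joint Communication and Sensing with Entanglement

Both bounds describe what Alice's memory knows about the signal by one object. A *profile* $J$ is a finite list of positive triples $(c_j,p_j,q_j)$ such that
$$J_t\triangleq\sum_j\frac{c_j}{(1-t)p_j+tq_j}\quad\text{satisfies}\quad J_0\le N,\quad J_1\le N+1 .$$
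Define
$$\Phi_t(v)\triangleq\Big(\frac\eta v+\frac{N_T+1-\eta}{t}+\frac{N_T}{1-t}\Big)^{-1},$$
$$R(J)\triangleq g(\bar N)+1+\int_0^1\log\Phi_t(N+t-J_t)\,dt,\tag{2}$$
$$e_{\rm in}(J)\triangleq\sum_j\frac{2c_j}{\big(\sqrt{(N_{\rm th}+1)p_j}+\sqrt{N_{\rm th}q_j}\big)^2},\qquad e_{\rm out}(J)\triangleq\sum_j\frac{2c_j}{(N_{\rm th}+1)p_j+N_{\rm th}q_j}.$$

Section 4.1 associates with $J$ a Gaussian state of the signal and Alice's idlers. Let $E(J)\triangleq-\log Q(\rho_1,\rho_2)$, where $\rho_h$ is her resulting single-use state under hypothesis $h$. The familiar resources are special cases.

| Resource | Profile | Performance |
|---|---|---|
| Coherent states | $(N,1,1)$ | $R(J)=g(\bar N)-g(N_T)$ |
| TMSV, idler with Bob | empty | $R(J)=C_{\rm EA}(N)$ |
| TMSV, idler with Alice | $(N(N+1),N+1,N)$ | $E(J)\triangleq E_{\rm QI}$ |
| C3MSV, share $y$ with Alice | $(yN(N+1),1+yN,yN)$ | see Corollary 1 |

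We begin with the inner bound.

**Theorem 1.** *For every $\kappa$, the convex hull of the pairs $(R(J),E(J))$ is achievable by open-loop codes that use $O(n)$ entangled modes. Moreover, $\liminf_{\kappa\to0}E(J)/\kappa\ge e_{\rm in}(J)$.*

*Proof.* See Section 4.1.

The protocols of [1, 2] modulate such Gaussian resources by phase-shift keying. On a given resource they have the exponent $E(J)$. By subadditivity, their Holevo information is at most $g(\bar N)+S(V)-S(BV)$, which we show equals $R(J)$. The inequality is strict, since phase-shift keying leaves Bob's average state either correlated in photon number or non-thermal. Theorem 1 therefore improves their rates at the same exponent, and it allows any number of idlers.

For $R<C_{\rm EA}(N)$, let $e^*_{\rm in}(R)$ and $e^*_{\rm out}(R)$ be the suprema of $e_{\rm in}(J)$ and $e_{\rm out}(J)$ over profiles with $R(J)\ge R$. Our main result is the following.

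**Theorem 2.** *For every $N>0$ and $0\le R<C_{\rm EA}(N)$,*
$$e^*_{\rm in}(R)\le\liminf_{\kappa\to0}\frac{E^*(R)}\kappa\le\limsup_{\kappa\to0}\frac{E^*(R)}\kappa\le e^*_{\rm out}(R)\le2e^*_{\rm in}(R).$$

*Proof.* See Section 4.2.

Thus no open-loop code gains more than 3 dB over Gaussian resources against a weak reflector. At low brightness, where $E_{\rm QI}\approx2\kappa N/(N_{\rm th}+1)$, the gap closes.

**Corollary 1.** *Fix $y\in(0,1)$. Let $R^*(y)$ be the supremum of the rates $R$ with $\liminf_{\kappa\to0}E^*(R)/\kappa\ge2yN/(N_{\rm th}+1)$. As $N\to0$,*
$$R^*(y)=C_{\rm EA}\big((1-y)N\big)+o(N).$$
*A C3MSV resource with the code of Theorem 1 attains this rate.*

*Proof.* See Section 4.3.

Recall that $C_{\rm EA}(N)=\frac{\eta N}{N_T+1}\log\frac1N+\text{const}\cdot N+o(N)$. To leading order, the open-loop region is therefore the triangle
$$R/C_{\rm EA}+E/E_{\rm QI}\le1 .$$
At the next order, the optimal rate exceeds the time-sharing line of [1] by $\frac{\eta N}{N_T+1}(1-y)\log\frac1{1-y}$. Dividing photons beats dividing time, as it does in bosonic trade-off coding [13].

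The triangle is a consequence of open-loop operation.

**Theorem 3.** *Let $\ell\triangleq(N+1)\log(1+1/N)-1$. For all channel parameters, a closed-loop code that uses only TMSV pairs and one adaptive decision achieves*
$$(R,E)=\frac{\ell}{\ell+2}\,\big(C_{\rm EA}(N),\,E_{\rm QI}\big).$$

*Proof.* See Section 4.4.

The prefactor tends to $1$ as $N\to0$. At $N=10^{-6}$ it is about $0.86$, whereas the triangle allows only $1/2$ of each quantity simultaneously. Closed-loop gains in classical joint communication and sensing were studied in [7], and our protocol adapts the two-phase test of [20]. The gain is large here because the Stein exponent of quantum illumination exceeds its Chernoff exponent by a factor of order $\log(1/N)$.

## 4 Proofs

### 4.1 Proof of Theorem 1

**Resource.** Triples with $p_j=q_j$ become a displacement of energy $N_{\rm m}\triangleq\sum_{p_j=q_j}c_j/p_j$. Rescale each other triple so that $|p_j-q_j|=1$, and give it a thermal idler with $\min(p_j,q_j)$ photons. Let $Y_j$ be the annihilation or creation operator of that idler for which $\langle Y_j^\dagger Y_j\rangle=p_j$ and $\langle Y_jY_j^\dagger\rangle=q_j$.

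Take the centered Gaussian state with $\langle a^\dagger a\rangle=N-N_{\rm m}$, $\langle Y_j^\dagger a\rangle=\sqrt{c_j}$, and no other correlations. Let $G_t$ be the Gram matrix of $(a,Y_1,Y_2,\dots)$ for $\|\cdot\|_t$. The Schur complement of its idler block is $N+t-J_t$. The uncertainty relations read $G_0,G_1\ge0$, which are the profile constraints, so the state exists.

Bob holds a Gaussian purification $V$, taken to be a product of thermal modes. The states $\rho_h$ defining $E(J)$ arise from displacing the signal by $\sqrt{N_{\rm m}}$.

**Communication.** We follow the coding method of [11]. Split $V^n$ into blocks according to the total photon number in each normal mode. For each message, draw independent Haar unitaries on the blocks. Alice implements them through their transposes on $A^nI^n$, which leaves her own marginal unchanged. She then displaces the signals by i.i.d. complex Gaussian amplitudes $x_k(w)$ of variance $N_{\rm m}$.

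Bob's state is a unitary conjugate of $\rho_{BV}^{\otimes n}$. It is therefore asymptotically supported on a projector $P_w$ of rank at most $e^{n(S(BV)+\delta)}$. His ensemble average $\bar\rho$ is at most the $n$-mode thermal state with $\bar N$ photons per mode, tensored with the sum of the maximally mixed states of the blocks.

Let $P$ project onto typical photon numbers in $B^n$ and typical blocks in $V^n$. Then
$$P\bar\rho P\le e^{-n(g(\bar N)+S(V)-O(\delta))}P .$$
The Hayashi–Nagaoka inequality [12], applied to the operators $PP_wP$, gives vanishing average error at every rate below $g(\bar N)-S(B|V)$. Reduce the variance slightly and expurgate. This gives vanishing maximal error, with $\frac1n\sum_k|x_k(w)|^2\in[N_{\rm m}-\delta,N_{\rm m}]$ for every $w$.

**Evaluation of the rate.** By purity, $-S(B|V)=S(B|CC'I)$. For a phase-insensitive Gaussian state of $k$ modes,
$$S=k+\int_0^1\log\det G_t\,dt .$$
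Indeed, a Bogoliubov transformation diagonalizes $G_t$ without changing its determinant, and the integral formula for $g$ applies to each mode. Hence $S(B|CC'I)$ is $1$ plus the integral of the logarithm of the least $\|\cdot\|_t^2$-error in estimating $b$ linearly from $CC'I$.

An operator $x_0a+x_1u_1+x_2u_2^\dagger$ differs from $b$ by an operator on $CC'$ exactly when its commutator with $b^\dagger$ is $1$, that is,
$$\sqrt\eta\,x_0+\sqrt{N_T+1-\eta}\,x_1-\sqrt{N_T}\,x_2=1 .\tag{3}$$
If $a$ is estimated from $I$ with error $v$, the least error for $b$ is thus
$$\min_{(3)}\ \big[x_0^2v+x_1^2t+x_2^2(1-t)\big]=\Phi_t(v).\tag{4}$$
Taking $v=N+t-J_t$ gives (2).

**Sensing.** By [3, Theorem 3.1], any states $\sigma_1,\dots,\sigma_m$ on a separable Hilbert space admit a measurement whose error probabilities sum to at most $4\sum_{i<j}Q(\sigma_i,\sigma_j)$. Here all pairs of hypotheses are equivalent and $Q$ is multiplicative. By phase invariance and the Gaussian formula of [21], the $k$th use contributes to $-\log Q$ an affine function of $|x_k|^2$. Every codeword thus attains $E(J)-O(\delta)$. Concatenating codes gives the convex hull.

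For the limit, represent the displacement by the triple $(N_{\rm m},1,1)$ with $Y_j=1$. For Hermitian $O$, the Cauchy–Schwarz inequality gives
$$|\operatorname{tr}(\rho_1-\rho_2)O|\le\|\sqrt{\rho_1}-\sqrt{\rho_2}\|_2\,\|\sqrt{\rho_1}\,O+O\sqrt{\rho_2}\|_2 .$$
Let $m_j=(\sqrt{(N_{\rm th}+1)p_j}+\sqrt{N_{\rm th}q_j})^2$ and $O=\sum_j(\sqrt{c_j}/m_j)\,Y_j^\dagger(d_1-d_2)+\text{h.c.}$ The left side is $2\sqrt\kappa\,e_{\rm in}(J)$. As $\kappa\to0$, the states and their moments converge to those of a product of thermal states, and the square of the last norm tends to $4\sum_jc_j/m_j=2e_{\rm in}(J)$. Therefore
$$E(J)\ge1-Q=\tfrac12\|\sqrt{\rho_1}-\sqrt{\rho_2}\|_2^2\ge\kappa\,(e_{\rm in}(J)-o(1)).\qquad\blacksquare$$

### 4.2 Proof of Theorem 2

The first inequality follows from Theorem 1, and the last from $(\sqrt x+\sqrt y)^2\le2(x+y)$. It remains to prove the outer bound.

We integrate the derivative of a fidelity as the reflectivity varies between $0$ and $\kappa$. This derivative is a Fisher information, evaluated in a tilted state that may have exponentially small weight. A filter built from Bob's decoder forces every such state to support the rate $R$, and an entropy inequality then limits its Fisher information.

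Profiles can be mixed by scaling the $c_j$ and concatenating the lists. Under mixing, $R(J)$ is concave and $e_{\rm out}(J)$ is linear. Hence $e^*_{\rm out}$ is concave, and so continuous, on $(-\infty,C_{\rm EA})$. It is at most $2N$.

Fix a small $\delta>0$, put
$$\gamma\triangleq\kappa(N+1),\qquad\alpha\triangleq13\gamma/\delta ,$$
and take $\kappa$ so small that $\alpha\le1/4$. Unless stated otherwise, $o(1)$ vanishes as $n\to\infty$, then $\kappa\to0$, then $\delta\to0$, uniformly over the states considered.

**Entropy and estimation.** The first lemma uses the heat-flow method of [16] and a variational form of the relative entropy as in [17].

**Lemma 1.** *Let $B$ be a mode with finite energy and $H$ a system with finite entropy. Suppose that operators $Z_t$ on $H$ satisfy $\|b-Z_t\|_t^2\le w_t$ for $t\in(0,1)$, where $w$ is positive, bounded and measurable. Then*
$$S(B|H)\le1+\int_0^1\log w_t\,dt .$$

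*Proof.* Let $\rho,\sigma$ have eigenpairs $(p_i,e_i)$ and $(q_j,f_j)$. Integrating term by term shows that $\mathbb D(\rho\|\sigma)=\int_0^1t\chi_t\,dt$, where
$$\chi_t\triangleq\sum_{i,j}\frac{|\langle e_i,f_j\rangle|^2(p_i-q_j)^2}{(1-t)p_i+tq_j}.$$
Completing the square gives, for every $Y$ with finite second moments,
$$\chi_t\ge2\operatorname{Re}\operatorname{tr}(\rho-\sigma)Y-(1-t)\operatorname{tr}\rho Y^\dagger Y-t\operatorname{tr}\sigma YY^\dagger .$$

Let $\rho_x$ be the state after a Gaussian displacement of $B$ with variance $x$, and let $h(x)$ be its conditional entropy. For a standard complex Gaussian $\zeta$,
$$h(x+\epsilon)-h(x)=\mathbb E\,\mathbb D\big(\hat D(\sqrt\epsilon\zeta)\rho_x\hat D(\sqrt\epsilon\zeta)^\dagger\,\big\|\,\rho_{x+\epsilon}\big)\ge0 .$$
Choose
$$Y=\sqrt\epsilon\Big(\bar\zeta\,\frac{b-Z_t}{w_t+x}+\zeta\,\frac{(b-Z_{1-t})^\dagger}{w_{1-t}+x}\Big).$$
The cross terms average to zero over $\zeta$. By Fatou's lemma, the lower right derivative of $h$ is at least
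$$\int_0^1t\Big(\frac1{w_t+x}+\frac1{w_{1-t}+x}\Big)dt=\int_0^1\frac{dt}{w_t+x}.$$
Since $h$ is nondecreasing, $h(0)\le h(x)-\int_0^1\log(1+x/w_t)\,dt$. Now use $h(x)\le g(\langle b^\dagger b\rangle+x)$ and let $x\to\infty$. $\square$

**A test from the decoder.** Consider codes of rate $R$ with $P_{e,c}\to0$. We may give Alice all purifications, so that each codeword $\psi_w$ is pure.

Let $P_j=\mathbf 1\{\hat N_B=j\}$ and $P=\sum_{j\le n(\bar N+\delta)}P_j$. The rank of $P$ on $B^n$ is at most $e^{ng(\bar N+\delta)}$. Put
$$\Delta\triangleq e^{n(g(\bar N+\delta)-R+2\delta)},\qquad\Xi_w\triangleq\mathbf 1\{\operatorname{tr}_BP\Pi_wP\le\Delta\}.$$
We have $\sum_w\operatorname{tr}_BP\Pi_wP\le\operatorname{rank}P$, and the marginal on $V$ does not depend on $w$. So the average of $\langle1-\Xi_w\rangle$ over messages vanishes.

By Markov's inequality, the average of $\langle P\rangle$ is at least $\delta/(\bar N+\delta)$, and at most a fraction $N/n$ of the messages have energy above $n^2$. Hence some $w$ of energy at most $n^2$ has $|\langle\Pi_wP\Xi_w\rangle|$ bounded away from zero. For some $j\le n(\bar N+\delta)$, the operator $T\triangleq\Xi_wP_j\Pi_wP_j\Xi_w$ then has expectation at least $\text{const}/n^2$.

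Replace $\psi_w$ by a unit vector $\psi$ within distance $2e^{-5\gamma n}$ that has at most $n^2e^{10\gamma n}$ signal photons and finite-dimensional $I$ and $V$. Compress $T$ to this $V$. For large $n$,
$$0\le T\le P_j,\qquad\operatorname{tr}_BT\le\Delta,\qquad\langle T\rangle\ge n^{-3}.\tag{5}$$

**Smoothing the test.** Smoothing a decoding test is a standard device in strong converses [14]; see [15] for quantum blowing-up lemmas. Here we need a filter that nearly commutes with Bob's mode operators.

Let $\xi\in\mathbb C^n$ be i.i.d. complex Gaussian with variance $\beta$, and let $T_\xi=\hat D(\xi)T\hat D(\xi)^\dagger$. Define
$$\bar T\triangleq\mathbb ET_\xi,\qquad\Theta\triangleq\tfrac12(\bar T+e^{-n}),\qquad K\triangleq\Theta^\alpha,\qquad\Omega\triangleq\mathbf 1\{\bar T\ge e^{-\delta n}\}.$$
These operators commute with $\hat N_B$, and $0<K\le1$.

**Lemma 2.** *There is a $\beta>0$, depending only on $\delta$ and $\bar N$, such that the following hold for large $n$.*

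*(a) $\langle K^2\rangle\ge n^{-3}e^{-26\gamma\delta n}$.*

*(b) $\Omega\le\mathbf 1\{\hat N_B\le n(\bar N+2\delta)\}$, $\ \operatorname{tr}_B\Omega\le e^{\delta n}\Delta$, and $\|K(1-\Omega)\|\le e^{-13\gamma n}$.*

*(c) For every vector $\chi$, $\ \sum_k\|[b_k,K]\chi\|^2\le O(\alpha^2n/\beta)\,\|K\chi\|^2$. The same holds with $b_k^\dagger$.*

*Proof.* (a) We have $\mathbb E\hat D(\xi)=(1+\beta/2)^{-n}\big(\frac{2-\beta}{2+\beta}\big)^{\hat N_B}$. For small $\beta$, it follows that
$$\bar T\ge(\mathbb E\hat D)\,T\,(\mathbb E\hat D)^\dagger\ge2e^{-\delta^2n}T .$$
Operator monotonicity gives $K^2\ge e^{-2\alpha\delta^2n}T$. Apply (5).

(b) With $z=e^{-2}$, we have $T\le z^{\hat N_B-j}$. Gaussian noise maps $z^{\hat N_B}$ to at most $z'^{\hat N_B}$, where $\frac{z'}{1-z'}=\frac z{1-z}+\beta$. For small $\beta$, this gives $\bar T<e^{-\delta n}$ above $n(\bar N+2\delta)$ photons. The other claims follow from $\operatorname{tr}_B\bar T=\operatorname{tr}_BT$ and the definition of $\alpha$.

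(c) Gaussian integration by parts gives $[b_k,\bar T]=-\mathbb E[\xi_kT_\xi]/\beta$. The Chernoff bound for $|\xi|^2$ gives $\mathbb E[|\xi|^2T_\xi]\le4\beta n(\bar T+e^{-n})$. By the operator Cauchy–Schwarz inequality, the operators $A_k\triangleq\Theta^{-1/2}[b_k,\Theta]\Theta^{-1/2}$ then satisfy
$$\sum_kA_k^\dagger A_k\le4n/\beta .$$
The operator $\Theta$ has an eigenbasis of vectors with definite photon number. Comparing matrix elements in this basis,
$$[b_k,K]K^{-1}=\int\hat f(y)\,\Theta^{iy}A_k\Theta^{-iy}\,dy,\qquad\text{where}\quad\int\hat f(y)e^{ixy}dy=f(x)\triangleq\frac{e^{\alpha x}-1}{2\sinh(x/2)} .$$
For $\alpha\le1/4$, both $f$ and $f'$ have $L^2$ norm $O(\alpha)$. Hence $\|\hat f\|_1=O(\alpha)$, and the triangle inequality proves the claim. The argument for $b_k^\dagger$ is identical. $\square$

**Varying the reflectivity.** The error probabilities depend only on the two marginal channels, so we may couple these as we wish. For $r\ge0$, let $s=\kappa e^{-r}/(N_{\rm th}+1)$.

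Tap a fraction $s$ of each signal mode and amplify it with gain $N_{\rm th}+1$. This produces $D$ and a second output $\tilde D$. Send the remaining mode, now called $a$, through (1) with $\eta_s\triangleq\eta/(1-s)$ in place of $\eta$.

Call the resulting vector $\psi_r$. Its marginal on $B^nV$ is Bob's state for every $r$. Its marginal on $D^nI$ at $r=0$ is Alice's state for the occupied slot.

Let $\varphi_r\triangleq K\psi_r$, and let $\rho_r$ be its unnormalized marginal on $D^nI$. Increasing $r$ applies a thermal attenuator to $D^n$. Hence
$$\frac{d\rho_r}{dr}=\frac12\sum_k\big([\Gamma_k,d_k^\dagger]+\text{h.c.}\big),\qquad\Gamma_k\triangleq(N_{\rm th}+1)d_k\rho_r-N_{\rm th}\rho_rd_k .\tag{6}$$

The operator
$$\tilde a\triangleq(1-s)^{-1/2}\Big(a-\sqrt{\tfrac{\eta_s}{N_T+1-\eta_s}}\,u_1\Big)$$
is a multiple of the annihilation operator of $C$, so it commutes with $K$. Because the ancillas start in vacuum,
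$$\big(\sqrt{N_{\rm th}+1}\,d-\sqrt{N_{\rm th}}\,\tilde d^\dagger\big)\varphi_r=\sqrt s\,\tilde a\varphi_r,\qquad\sqrt{N_{\rm th}+1}\,\tilde d\,\varphi_r=\sqrt{N_{\rm th}}\,d^\dagger\varphi_r .$$
Write $\operatorname{tr}'$ for the trace over all systems except $D^nI$. The two relations combine to give
$$\Gamma_k=\sqrt{\kappa e^{-r}}\,\operatorname{tr}'|\tilde a_k\varphi_r\rangle\langle\varphi_r| .\tag{7}$$

**Tilted states.** Let $\mathcal H$ be the finite-dimensional subspace of $D^nI$ with at most $L$ photons in $D^n$. A *tilt* is a unit vector $\nu\propto W\varphi_r$, where $W$ is an operator on $\mathcal H$, extended by zero. Call it *admissible* if
$$\langle(1+\hat N_B)(1-\Omega)\rangle_\nu\le1/n .$$
For a vector $x$, define
$$\mathcal I_\nu(x)\triangleq\sup_{Y\text{ on }\mathcal H}\big\{2\operatorname{Re}\langle Y\nu,x\rangle-(N_{\rm th}+1)\|Y\nu\|^2-N_{\rm th}\|Y^\dagger\nu\|^2\big\}.$$
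Then $\sqrt{\mathcal I_\nu}$ is a seminorm bounded by $\|x\|$. It is a form of the Fisher information for reflectivity studied in [19]. The next lemma is a monogamy relation for inference errors, in the spirit of [24].

**Lemma 3.** *Uniformly in $r$ and $L$, every admissible tilt satisfies*
$$\frac2n\sum_k\mathcal I_\nu(\tilde a_k\nu)\le\bar e,\qquad\bar e=e^*_{\rm out}(R)+o(1).$$

*Proof.* All expectations below are in $\nu$.

*The ancillas remain near vacuum.* Write $\nu=K\chi$ with $\chi\propto W\psi_r$. Then $u_{i,k}\chi=0$, so $u_{i,k}\nu=[u_{i,k},K]\chi$. Up to operators on $CC'$, we have $u_1=\sqrt{N_T+1-\eta_s}\,b$ and $u_2=-\sqrt{N_T}\,b^\dagger$. By Lemma 2(c), the numbers $\mu_k\triangleq\|u_{1,k}\nu\|^2+\|u_{2,k}\nu\|^2$ therefore have average $O(\alpha^2/\beta)=o(1)$.

Admissibility and Lemma 2(b) give $\langle\hat N_B\rangle\le n(\bar N+o(1))$. Expanding (1) and applying the Cauchy–Schwarz inequality, we obtain
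$$\tfrac1n\sum_k\langle a_k^\dagger a_k\rangle\le N'\quad\text{for some }N'=N+o(1),\ N'\ge N .$$

*The rate survives the tilt.* Let $\Upsilon\triangleq\Omega/(e^{\delta n}\Delta)+(1-\Omega)2^{-n-\hat N_B}$, so that $\operatorname{tr}_B\Upsilon\le2$. Monotonicity of the relative entropy under $\operatorname{tr}_B$, together with admissibility, gives
$$S(B^n|V)\le\log2-\langle\log\Upsilon\rangle\le n\big(g(\bar N)-R+o(1)\big).$$
Put $H=C^nC'^n\mathcal H$. Weak monotonicity gives $-S(B^n|V)\le S(B^n|H)$, and strong subadditivity then gives
$$R\le g(\bar N)+\frac1n\sum_kS(B_k|H)+o(1).\tag{8}$$

*The tilt defines a profile.* Let $\lambda_i$ be the eigenvalues of $\operatorname{tr}'|\nu\rangle\langle\nu|$. Let $m^k_{ij}$ be the entries of $\operatorname{tr}'|a_k\nu\rangle\langle\nu|$ in the corresponding eigenbasis. They vanish unless $\lambda_i\lambda_j>0$. Minimizing entry by entry,
$$v^k_t\triangleq\min_{Y\text{ on }\mathcal H}\|a_k-Y\|_t^2=\langle a_k^\dagger a_k\rangle+t-\sum_{i,j}\frac{|m_{ij}^k|^2}{(1-t)\lambda_j+t\lambda_i}.$$
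Since $v_0^k,v_1^k\ge0$, the nonzero triples $(|m^k_{ij}|^2/n,\lambda_j,\lambda_i)$ form a profile $J'$ for the budget $N'$. The same entrywise calculation gives $\frac2n\sum_k\mathcal I_\nu(a_k\nu)=e_{\rm out}(J')$. Moreover, $\frac1n\sum_k\|(\tilde a_k-a_k)\nu\|^2=o(1)$. The seminorm property therefore gives
$$\frac2n\sum_k\mathcal I_\nu(\tilde a_k\nu)\le e_{\rm out}(J')+o(1).\tag{9}$$

*The profile supports the rate.* Fix $k$ and $t$. Take the optimal $Y$ above and the minimizer of (4) for $v=v_t^k$, with $\eta_s$ in place of $\eta$. By (3),
$$x_0(a_k-Y)+x_1u_{1,k}+x_2u_{2,k}^\dagger=b_k-Z_t$$
for an operator $Z_t$ on $H$. The three summands act on different tensor factors.

Let $z=\sqrt{\mu_k/(t(1-t))}$, and let $\epsilon_0^2,\epsilon_1^2,\epsilon_2^2$ be the three terms in (4). Ancilla photons add at most $z^2\sum_i\epsilon_i^2$ to the diagonal terms of $\|b_k-Z_t\|_t^2$. For the cross terms, use
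$$\|(a_k-Y)\nu\|^2\le v/(1-t),\qquad\|(a_k-Y)^\dagger\nu\|^2\le v/t .$$
Each cross term is then at most $2\epsilon_i\epsilon_jz(1+z)$. Writing $\Phi^{(s)}$ for $\Phi$ with $\eta_s$, we get
$$\|b_k-Z_t\|_t^2\le\Phi^{(s)}_t(v^k_t)(1+2z)^2 .$$
Lemma 1 now gives
$$S(B_k|H)\le1+\int_0^1\log\Phi_t^{(s)}(v_t^k)\,dt+4\pi\sqrt{\mu_k}.$$
Uniformly, $\Phi^{(s)}\le(1+o(1))\Phi$, and $\log\Phi_t$ is concave and increasing. So (8) yields
$$R\le g(\bar N)+1+\int_0^1\log\Phi_t(N'+t-J'_t)\,dt+o(1).\tag{10}$$

Scale the weights of $J'$ by $N/N'$ to obtain a profile $J$ for the budget $N$. Put $v_t=N+t-J_t$, so that $N'+t-J_t'\le v_t+(N'-N)$. Superadditivity of the harmonic mean gives $J_t\le N(N+1)/(N+1-t)$, and hence $v_t\ge t(1-t)/(N+1)$.

Since $\Phi_t(v+x)\le(1+x/v)\Phi_t(v)$, inequality (10) becomes $R\le R(J)+o(1)$. Now (9) and the continuity of $e^*_{\rm out}$ prove the lemma. $\square$

**Integrating the fidelity.** Let $\sigma\triangleq\rho_{\rm th}^{\otimes n}\otimes\sigma_I$, where $\sigma_I$ is the normalized marginal of $\varphi_r$ on $I$. Neither $\sigma_I$ nor $\|\varphi_r\|$ depends on $r$, and we restrict $I$ to the support of $\sigma_I$. The tilt used below also appears in the Rényi chain rule of [18].

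**Lemma 4.** *For small $\delta$, small $\kappa$ and large $n$,*
$$F(\rho_0,\sigma)\ge\|\varphi_0\|\,e^{-\kappa n\bar e/4}>e^{-\gamma n}.$$

*Proof.* The second inequality follows from Lemma 2(a) and $\bar e\le2N+o(1)$.

For the first, fix $n$, a large $r_1$, and $\omega>0$ with $\sqrt\omega\le e^{-\gamma n}/2$. Let $\Lambda$ project onto $\mathcal H$, and put
$$\sigma'=\Lambda\sigma\Lambda,\qquad\rho'=\Lambda\rho_r\Lambda+\omega\sigma',\qquad d_k'=\Lambda d_k\Lambda,\qquad f(r)=F(\rho',\sigma').$$
Let $X>0$ solve $X\rho'X=\sigma'$. It attains the minimum in
$$f=\min_X\tfrac12\big(\operatorname{tr}\rho'X+\operatorname{tr}\sigma'X^{-1}\big).$$
So $f=\operatorname{tr}\rho'X$ and $df/dr=\frac12\operatorname{tr}(X\,d\rho'/dr)$. Also $\|X\|\le\omega^{-1/2}$, because $\sigma'\le\rho'/\omega$.

Define $\Gamma_k'$ as in (6), with $d'_k$ and $\rho'$. The photon-number moments of $\varphi_r$ are bounded on $[0,r_1]$. Hence (6) holds for the primed operators, up to an error that vanishes uniformly in trace norm as $L\to\infty$. Writing $o_L$ for such errors,
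$$\frac{df}{dr}=\frac12\sum_k\operatorname{Re}\operatorname{tr}\Gamma_k'[d_k'^\dagger,X]+o_L .\tag{11}$$

The thermal state satisfies $(N_{\rm th}+1)d'_k\sigma'=N_{\rm th}\sigma'd'_k$. Substitute $\sigma'=X\rho'X$, and set
$$\varrho=X^{1/2}\rho'X^{1/2},\qquad Y_k=-X^{-1/2}[d_k',X]X^{-1/2}.$$
The relation becomes $(N_{\rm th}+1)Y_k\varrho+N_{\rm th}\varrho Y_k=X^{1/2}\Gamma_k'X^{1/2}$. This is the stationarity condition of a concave quadratic, so
$$\operatorname{tr}\Gamma_k'[d_k'^\dagger,X]=\max_Y\big\{2\operatorname{Re}\operatorname{tr}Y^\dagger X^{1/2}\Gamma'_kX^{1/2}-(N_{\rm th}+1)\operatorname{tr}\varrho Y^\dagger Y-N_{\rm th}\operatorname{tr}\varrho YY^\dagger\big\}.$$

Let $\phi=X^{1/2}\Lambda\varphi_r$ and $\nu=\phi/\|\phi\|$. Then $\varrho\ge\operatorname{tr}'|\phi\rangle\langle\phi|$ and $f-\sqrt\omega\le\|\phi\|^2\le f$. By (7),
$$X^{1/2}\Gamma_k'X^{1/2}=\operatorname{tr}'\big|\sqrt{\kappa e^{-r}}\,\tilde a_k\phi-\xi_k\big\rangle\langle\phi|,\qquad\xi_k=(N_{\rm th}+1)X^{1/2}\Lambda d_k(1-\Lambda)\varphi_r ,$$
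and $\|\xi_k\|=o_L$. The maximum above is therefore at most $\kappa e^{-r}f\,\mathcal I_\nu(\tilde a_k\nu)+o_L$.

Next, $\nu$ is admissible whenever $f\ge e^{-\gamma n}$. Let $O=(1+\hat N_B)(1-\Omega)$. Since $\|X\Lambda\varphi_r\|^2\le\operatorname{tr}\sigma'\le1$, Lemma 2(b) and the photon cutoff on $\psi$ give
$$\langle\phi,O\phi\rangle=\langle X\Lambda\varphi_r,O\varphi_r\rangle\le\|K(1-\Omega)\|\,\|(1+\hat N_B)\psi_r\|\le e^{-13\gamma n}e^{11\gamma n}.$$
Thus $\langle O\rangle_\nu\le2e^{-\gamma n}\le1/n$. Lemma 3 and (11) now give
$$\frac{df}{dr}\le\tfrac14\kappa e^{-r}n\bar e\,f+o_L\qquad\text{whenever }f\ge e^{-\gamma n}.$$

We have $\lim_{L\to\infty}f(r_1)\ge F(\rho_{r_1},\sigma)$, and the right side tends to $\|\varphi_0\|$ as $r_1\to\infty$. Integrate backwards from a large $r_1$. By the second inequality of the lemma, $f$ never reaches the threshold $e^{-\gamma n}$, so the differential inequality holds throughout. Letting $L\to\infty$, then $\omega\to0$, then $r_1\to\infty$ proves the claim. $\square$

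**From fidelity to ranging error.** Let $\hat\rho$ be the marginal of $\psi_0$ on $D^nI$. Since $K\le1$, we have $\hat\rho\ge\rho_0$. Hence $F_0\triangleq F(\hat\rho,\sigma)\ge F(\rho_0,\sigma)$.

Fix a purification $\vartheta$ of $\rho_{\rm th}^{\otimes n}$. By Uhlmann's theorem, $\hat\rho$ has a purification $\Psi$ with $\|\langle\vartheta|\Psi\rangle\|\ge F_0$, where the partial inner product leaves a vector on $I$ and its purifier. Placing $\Psi$ in slot 1 and $\vartheta$ in slot 2, or the reverse, purifies hypotheses 1 and 2. The overlap of these two vectors is $\|\langle\vartheta|\Psi\rangle\|^2\ge F_0^2$.

By the Fuchs–van de Graaf inequality, every test errs with probability at least $F_0^4/4$ on one of the two hypotheses. Undoing the truncation of $\psi_w$ changes this by at most $2e^{-5\gamma n}$, which is negligible because $F_0>e^{-\gamma n}$. Lemmas 2(a) and 4 give
$$E\le\kappa\bar e+52\gamma\delta=\kappa\big(e^*_{\rm out}(R)+o(1)\big).\qquad\blacksquare$$

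### 4.3 Proof of Corollary 1

For $x>0$, put
$$w_x(t)\triangleq\frac{\eta\,\Phi_t(x+t)}{(x+t)^2(1-t)}=\frac{\eta t}{(x+t)\big[(x+t)(N_T+1-t)-\eta x(1-t)\big]}.$$
It satisfies
$$\frac{\eta t}{(x+t)^2(N_T+1-t)}\le w_x(t)\le\frac{\eta}{(x+t)(N_T+1-t)}.\tag{12}$$

**Converse.** Let $\theta=N_{\rm th}/(N_{\rm th}+1)$. Given a profile $J$, define $y\in[0,1)$ by
$$yN=\sum_j\frac{c_j}{p_j+\theta q_j},$$
so that $e_{\rm out}(J)=2yN/(N_{\rm th}+1)$. Put $x=(1-y)N$. By Theorem 2, it suffices to show that $R(J)\le C_{\rm EA}(x)+o(N)$ uniformly in $J$.

The derivative of $\log\Phi_t$ at $x+t$ is $(1-t)w_x(t)$. Concavity of $g$ and $\log\Phi_t$ therefore gives
$$R(J)-C_{\rm EA}(x)\le yN\Big[\eta\log\Big(1+\frac1{N_T}\Big)-\int_0^1tw_x\,dt\Big]-\int_0^1w_x\big[(1-t)J_t-yN\big]dt .$$
By (12) and dominated convergence, the first bracket tends to zero. With $u=t/(1-t)$ and $z_j=q_j/p_j$,
$$(1-t)J_t-yN=\sum_j\frac{c_j}{p_j+\theta q_j}\cdot\frac{z_j(\theta-u)}{1+z_ju}.$$
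The weights sum to $yN$. The last factor is at least $\frac\theta4\min(z_j,1)$ for $u\le\theta/2$, nonnegative for $u\le\theta$, and at least $-\min(1,z_ju)$ for $u>\theta$.

By (12), the integral of $w_x$ over $\{u\le\theta/2\}$ diverges as $N\to0$, while $w_x$ stays bounded on $\{u>\theta\}$. Also, $\int_0^1\min(1,zu)\,dt$ is at most $1$ and vanishes as $z\to0$. Hence
$$\inf_{z>0}\int_0^1w_x\,\frac{z(\theta-u)}{1+zu}\,dt\ge-o(1),$$
which proves the claim.

**Achievability.** The C3MSV profile with share $y$ has $e_{\rm in}=\frac{2yN}{N_{\rm th}+1}(1-O(\sqrt N))$. With $x=(1-y)N$, it satisfies
$$\frac1{N+t-J_t}=\frac1{x+t}+\frac{yN}{(x+t)(1-t)}.$$
By (12),
$$\frac{\Phi_t(x+t)}{\Phi_t(N+t-J_t)}=1+yN(x+t)w_x(t)\le1+\frac{\eta yN}{N_T+1-t}.$$
Integrating the logarithm,
$$R(J)\ge C_{\rm EA}(x)+\big[g(\bar N)-g(\eta x+N_T)\big]-\big[g(\eta yN+N_T)-g(N_T)\big]=C_{\rm EA}(x)-O(N^2).$$
Increasing the share by $O(\sqrt N)$ meets the required exponent. Since $C_{\rm EA}$ is concave and of order $N\log(1/N)$, this costs $o(N)$ in rate. $\blacksquare$

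### 4.4 Proof of Theorem 3

Let $\lambda=2/(\ell+2)$ and $\kappa'=\kappa/(N_{\rm th}+1)$.

**Protocol.** For the first $\lambda n$ uses, Alice sends TMSV signals and keeps the idlers. She then performs a test that either names a slot or declares an erasure.

- If it names a slot, that slot is her estimate. She spends the remaining $(1-\lambda)n$ uses on entanglement-assisted communication.
- If it declares an erasure, she abandons the message. She spends the remaining uses on TMSV ranging and decides from those echoes alone.

Both branches use $N$ photons per mode, and Bob always applies the same decoder. A fixed round-trip delay costs no rate.

**The erasure test.** Let $\mathbb D_0=\mathbb D(\rho_{DI}\|\rho_{\rm th}\otimes\rho_I)$ for the TMSV echo. Under any hypothesis other than $h$, slot $h$ and the idlers are in the second of these states. The direct part of Stein's lemma on separable spaces [22] therefore provides projectors $T_h$ on slot $h$ and the idlers with
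$$\langle T_h\rangle_h\to1,\qquad\langle T_h\rangle_{h'}\le e^{-\lambda n(\mathbb D_0-\delta)}\quad(h'\ne h).$$

These projectors need not commute. Within the range of $T_h$, let $P_h$ be the spectral projector on which $T_h(\sum_{j\ne h}T_j)T_h\le\zeta^2$. Then $\|P_jP_h\|\le\zeta$ for $j\ne h$, so $\|\sum_hP_h\|\le1+m\zeta$. The operators $P_h/(1+m\zeta)$, completed by an erasure outcome, thus form a POVM.

Since $P_h\le T_h$, wrong decisions have exponent at least $\lambda(\mathbb D_0-\delta)$. Moreover,
$$\langle T_h-P_h\rangle_h\le\zeta^{-2}\sum_{j\ne h}\langle T_hT_jT_h\rangle_h\to0 .$$
If $\zeta\to0$ slowly enough, the erasure probability vanishes, and so does Bob's error probability. The protocol therefore achieves
$$R=(1-\lambda)C_{\rm EA}(N),\qquad E=\min\{\lambda\mathbb D_0,\ (1-\lambda)E_{\rm QI}\}.$$

**Comparison of the exponents.** The divergence $\mathbb D_0$ is at least the mutual information of $\rho_{DI}$. This is (2) for the empty profile, with $(\kappa,N_{\rm th})$ in place of $(\eta,N_T)$. Subtract the nonnegative rate of the coherent-state profile and use $\log x\ge1-1/x$:
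$$\mathbb D_0\ge\int_0^1\log\frac{\Phi_t(N+t)}{\Phi_t(t)}\,dt\ge\int_0^1\frac{\kappa N(1-t)}{(N_{\rm th}+1-t)(N+t)}\,dt\ge\kappa'N\ell .$$

To bound $E_{\rm QI}$, we argue as in [10]. Before amplification, the purifications of two hypotheses overlap only when no photon is reflected. Hence
$$F(\rho_1,\rho_2)\ge\langle(1-\kappa')^{a^\dagger a}\rangle=\frac1{1+\kappa'N}.$$
Since $Q\ge F^2$ [23], we get $E_{\rm QI}\le2\kappa'N$. Therefore
$$\lambda\mathbb D_0\ge(1-\lambda)\,2\kappa'N\ge(1-\lambda)E_{\rm QI},$$
and $1-\lambda=\ell/(\ell+2)$. $\blacksquare$
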